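# Spectral gaps, energy and the pairing of local Lyapunov exponents in the lattice $\phi^4$ theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pairing of local Lyapunov exponents in the lattice $\phi^4$ theory is analyzed rigorously, for any number $N\ge2$ of sites. For all but finitely many energies, almost every trajectory and almost every choice of initial tangent vectors, we find that a conjugate pair cancels to accuracy $\delta$ in a time asymptotic to $\ln(1/\delta)/\gamma$. Here $\gamma$ is the smaller adjacent gap in the non-negative half of the Lyapunov spectrum. We also find that all Lyapunov exponents of the chain are bounded by a constant independent of the energy and of $N$, so the coefficient $1/\gamma$ of the slowest pair grows at least linearly with $N$. At fixed $N$, the probability that any pair ever becomes paired tends to zero at high energy. The speeding up of pairing with energy seen in simulations therefore cannot persist.

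## I. Introduction

The averaged Lyapunov exponents of a Hamiltonian system come in pairs of opposite sign. The local exponents obtained by Gram–Schmidt orthonormalization need not, although in simulations they usually become paired after a transient. Hoover and Hoover [1] asked whether the pairing time is simply related to the Lyapunov exponents and the chain length, and whether pairing can be absent at long times. Aoki [2] studied these questions numerically in the four-site $\phi^4$ chain. He found that pairing was faster at higher energies, and that symmetry could obstruct it. Whether pairing occurs for almost all initial conditions was recorded as unknown in [3].

Two general facts are available. Tangent vectors that are arranged symplectically at the start give exact pairing at all times [4–6]. Generic Gram–Schmidt vectors converge at least as fast as the spectral gaps prescribe [7,8], and the converged vectors give paired exponents [9]. These facts bound the pairing time from above, provided the gaps are nonzero. They leave open whether pairing can be faster, or can occur exponentially without a gap. In this work both possibilities are excluded for typical trajectories of the $\phi^4$ theory. The pairing time of the $k$-th pair obeys

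$$\lim_{\delta\to0}\frac{\tau_k(\delta)}{\ln(1/\delta)}=\frac1{\gamma_k},\tag{1}$$

with $\gamma_k$ the smaller gap adjacent to the $k$-th exponent. No ergodicity or hyperbolicity is assumed.

The energy enters Eq. (1) only through the gaps. The oscillation frequencies grow as $E^{1/4}$, and so does the direct bound on the Lyapunov exponents obtained from the Hessian. We show that the exponents themselves stay bounded, on every trajectory. Moreover, regular motion takes over at very high energies, as observed numerically in [10], and we show that generic local exponents never pair there. This settles the question in [3] negatively.

The model and the role of symmetries are described in Sec. II. The bound on the exponents is derived in Sec. III. Section IV contains the main algebraic step, and the results on pairing are proved in Sec. V.

## II. Symmetries and pairing

We work with the Hamiltonian

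$$H=\frac12|p|^2+\frac12\,q\cdot Aq+\frac14\sum_{j=1}^Nq_j^4,\qquad N\ge2.\tag{2}$$

The matrix $A$ is real, symmetric and positive semidefinite, with $A_{j,j+1}\ne0$ for $1\le j<N$. We put $\kappa=\max_j\sum_i|A_{ij}|$. The chains of [2] with periodic, fixed, free or mixed boundary conditions have this form, with $\kappa\le4$. So does a box in any dimension, with a larger $\kappa$, if its sites are numbered along a nearest-neighbor path.

For $E>0$, the surface $S_E=\{H=E\}$ is compact, connected and analytic. It encloses the origin and contains no equilibrium. Its microcanonical probability measure is denoted by $\mu_E$.

Along the trajectory starting at $x=(q,p)$, the tangent flow satisfies $\dot\Phi_t=M\Phi_t$, where $M=J\nabla^2H$ and $J$ is the standard symplectic matrix. A *frame* is a basis $v=(v_1,\dots,v_{2N})$ of initial tangent vectors. "Almost every frame" refers to Lebesgue measure, so it covers randomly chosen initial vectors.

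Gram–Schmidt orthonormalization gives $\Phi_tv=OR$. Here $O$ is orthogonal with columns $e_k(t)$, and $R$ is upper triangular with positive diagonal. Differentiating,

$$(\dot RR^{-1})_{kk}=e_k\cdot Me_k=:\lambda_k,\qquad(\dot RR^{-1})_{ij}=e_i\cdot(M+M^T)e_j\quad(i<j).\tag{3}$$

The $\lambda_k(t)$ are the local Lyapunov exponents. For $1\le k\le N$, the pairing defect and the pairing time are

$$d_k=\lambda_k+\lambda_{2N+1-k},\qquad\tau_k(\delta)=\sup\{t\ge0:|d_k(t)|>\delta\}.$$

The Lyapunov exponents are written $\chi_1\ge\dots\ge\chi_{2N}$. They satisfy $\chi_{2N+1-k}=-\chi_k$. Also $\chi_N=0$, since the phase space velocity is a tangent solution bounded away from zero and infinity. We define

$$g_m=\chi_m-\chi_{m+1}\quad(1\le m<N),\qquad g_0=g_N=\infty,\qquad\gamma_k=\min(g_{k-1},g_k).$$

Let $F_m(t)$ be the span of $\Phi_tv_1,\dots,\Phi_tv_m$, and let $\Pi_F$ be the orthogonal projector on a subspace $F$. With $\Gamma_m=|\Phi_tv_1\wedge\dots\wedge\Phi_tv_m|^2$ and $\Gamma_0=1$,

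$$\Lambda_m:=\lambda_1+\dots+\lambda_m=\frac{\dot\Gamma_m}{2\Gamma_m}=\operatorname{tr}(\Pi_{F_m}M).$$

The symplectic complement of $F$ has projector $J(1-\Pi_F)J^{-1}$. Since $J^{-1}MJ=-M^T$ and $\operatorname{tr}M=0$, a subspace and its symplectic complement expand volume at the same rate.

Let $G_m(t)$ be the symplectic complement of $F_{2N-m}(t)$. It has dimension $m$ and is also carried by $\Phi_t$. We obtain

$$d_k=D_k-D_{k-1},\qquad D_m=\Lambda_m-\Lambda_{2N-m}=\operatorname{tr}[(\Pi_{F_m}-\Pi_{G_m})M],\qquad D_0=D_N=0.\tag{4}$$

Thus the defects compare two $m$-planes moving under the same tangent flow.

A subspace is *isotropic* if the symplectic form vanishes on it. We call a frame *symplectic* if $v_1,\dots,v_N$ are orthonormal and span an isotropic subspace, and $v_{2N+1-j}=Jv_j$. For such a frame $F_m=G_m$, so all $d_k$ vanish identically. This is the known exact pairing [4–6].

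Equation (4) also shows how a lattice symmetry can obstruct pairing. For the coordinate frames used in [2], the first vector is $\partial_{q_1}$ and the last is $\partial_{p_N}$. Then $G_1(0)$ is spanned by $\partial_{q_N}$, and

$$\int_0^td_1\,ds=\ln\frac{|\Phi_t\partial_{q_1}|}{|\Phi_t\partial_{q_N}|}.$$

On a ring with $N\ge3$, consider a trajectory invariant under $q_j\leftrightarrow q_{N-j}$. Even and odd tangent vectors evolve separately. The vector $\partial_{q_N}$ is even, while $\partial_{q_1}$ has an odd part. If that part grows exponentially faster than $\partial_{q_N}$, then $d_1$ has a positive average and never tends to zero. The obstruction involves the frame as well as the trajectory, since a symplectic frame pairs exactly on the same trajectory.

## III. Chaos and energy

**Theorem 1.** *For every trajectory of Eq. (2), at every energy,*

$$\limsup_{t\to\infty}t^{-1}\ln\|\Phi_t\|\le85\sqrt\kappa.$$

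*In particular $\chi_1\le170$ for the chain, for every $N$.*

The difficulty is that a site may feel an arbitrarily large force from a hotter neighbor. We first show that the running average of this force is bounded, and then use a norm adapted to the quartic oscillator.

*Proof.* Rescaling $q$ by $\sqrt\kappa$ and time by $1/\sqrt\kappa$ reduces the claim to $\kappa=1$. Define

$$\bar q(t)=\int_0^te^{s-t}q(s)\,ds,\qquad b=-A\bar q,\qquad r=p-b.$$

The number $Q=\sup_{j,\,t\ge0}|\bar q_j(t)|$ is finite, and $|b_j|\le Q$. Since $-Aq=\dot b+b$, each site obeys, with its index dropped,

$$\dot q=r+b,\qquad\dot r=-q^3+b.\tag{5}$$

The variable $\zeta=q^2+i\sqrt2\,r$ satisfies $\dot\zeta=-i\sqrt2\,q\zeta+b(2q+i\sqrt2)$. Put $\vartheta=\arg(\zeta+16)$, so that $|\vartheta|<\pi/2$. Using $|\zeta+16|\ge q^2+16$,

$$\Big|q+\frac{\dot\vartheta}{\sqrt2}\Big|\le\frac{16|q|+|b|(\sqrt2|q|+1)}{q^2+16}\le2+\frac Q4.$$

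Integration by parts gives $|\int_0^te^{s-t}\dot\vartheta\,ds|\le\pi$. Hence $Q\le\pi/\sqrt2+2+Q/4$, and therefore $|b|\le Q<6$.

Let $y=\delta q_j$, $z=\delta p_j$ and $f=-(A\delta q)_j$ for a tangent solution, so that $\dot y=z$ and $\dot z=-3q^2y+f$. Introduce

$$Y_1=rz+q^3y,\qquad Y_2=qz-2ry,\qquad\rho=1+q^4+2r^2,$$

and set $U=(y,z,Y_1,Y_2)$ and $n=|U|/\sqrt\rho$. The identity $\rho y=y+qY_1-rY_2$ gives $|y|\le\sqrt2\,n$. By Eq. (5),

$$\dot Y_1=b(z+3q^2y)+rf,\qquad\dot Y_2=-Y_1+b(z-2y)+qf,\qquad\dot\rho=4b(q^3+r).$$

Each component of $U$ is at most $\sqrt\rho\,n$ in size. Also $q^2|y|\le\sqrt{2\rho}\,n$ and $|q|,|r|\le\sqrt\rho$. Adding the bounds for the four components of $\dot U$, we find

$$|\dot U|\le\sqrt\rho\,(56n+3|f|),\qquad|\dot\rho|\le48\rho.$$

Consequently $d(n^2)/dt\le160n^2+6n|f|$.

Finally, $\sum_jn_j|f_j|\le\sqrt2\sum_{i,j}n_j|A_{ji}|n_i\le\sqrt2\sum_jn_j^2$. Thus $\sum_jn_j^2$ grows no faster than $e^{170t}$. Along the bounded trajectory, this sum is uniformly equivalent to the squared Euclidean norm. ∎

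No attempt was made to optimize the constant. For comparison, the value $\chi_1\approx1.153$ was reported in [10] for the antisymmetric periodic orbit at $E/N=10^6$.

## IV. Absence of orthogonal tangent planes

The defects could decay faster than the gaps suggest if certain tangent planes stayed orthogonal forever. We now show that this is exceptional.

For complex $m$-planes $L,L'$ with bases $u_i,u'_j$, write $\langle L,L'\rangle=\det(u_i\cdot u'_j)$. The dot product is extended bilinearly, and the vanishing of this determinant does not depend on the bases. Let $Z_m$ be the set of $x\in\mathbb C^{2N}$ for which there are isotropic $m$-planes $L,L'$ with

$$\langle\Phi_tL,\Phi_tL'\rangle=0\quad\text{for all small }|t|.\tag{6}$$

For real $x$, Eq. (6) then holds for all real $t$, by analyticity. Put $Z=Z_1\cup\dots\cup Z_{N-1}$.

**Lemma.** *The set $Z$ is a proper algebraic subset of $\mathbb C^{2N}$. In particular, $\mu_E(Z)=0$ for all but finitely many $E$.*

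*Proof.* The Taylor coefficients in $t$ of Eq. (6) are polynomial in $x$ and bilinear in the Plücker coordinates of $L,L'$. The isotropic planes form a projective variety, and projection along a projective variety preserves algebraic sets. So each $Z_m$ is algebraic.

Suppose that $Z_m=\mathbb C^{2N}$. We derive a contradiction from a high-energy limit in which all bonds are resonant. Similar averaged systems are familiar from the theory of multibreathers [11].

*The resonant limit.* The oscillator with energy $h=p^2/2+q^4/4$ has action-angle variables in which

$$q=\omega c(\theta),\qquad p=\omega^2c'(\theta),\qquad\omega=h'(I)\propto I^{1/3},\qquad h''(I)\propto\omega^{-2}.$$

Here $c''+c^3=0$. The Fourier series of the Jacobi function cn with modulus $1/\sqrt2$ gives

$$c(\theta)=\sum_{l=1,3,5,\dots}c_l\cos l\theta,\qquad c_l=\frac{2\sqrt2}{\cosh(\pi l/2)}.$$

Replacing $(q,p)$ by $(q/\varepsilon,p/\varepsilon^2)$ gives

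$$H=\varepsilon^{-4}\Big[\sum_jh(I_j)+\varepsilon^2W(I,\theta)\Big],\qquad W=\tfrac12\,q\cdot Aq.\tag{7}$$

The bracket generates the motion in the time $t/\varepsilon$.

Fix a large odd integer $n$, and choose $I^0$ with frequencies $\omega_j=n^j$. Write $I=I^0+\varepsilon y$ and $\theta=\omega t/\varepsilon+\varphi$. With $B=\operatorname{diag}h''(I_j^0)>0$,

$$\dot\varphi=By+O(\varepsilon),\qquad\dot y=-\partial_\theta W(I^0,\omega t/\varepsilon+\varphi)+O(\varepsilon).$$

The errors are also $O(\varepsilon)$ after differentiation in $\varphi,y$.

The average $\overline W(\varphi)$ of $W$ over the fast period is even. Hence $\varphi=y=0$ is an equilibrium of the averaged system, and we take it as the initial point. Apply the periodic averaging theorem [12] to the system together with its tangent equations. Uniformly on bounded time intervals, $(\varphi,y)\to0$, and the tangent flow converges to $e^{t\mathcal L}$, where

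$$\mathcal L(\delta\varphi,\delta y)=(B\,\delta y,-K\delta\varphi),\qquad K=\nabla^2\overline W(0).$$

*Separation of the sites.* By assumption, Eq. (6) has a solution for each $\varepsilon$. Along a subsequence the two planes converge, in the coordinates $(\delta\varphi,\delta y)$, to planes $L,L'$. These are isotropic, because the changes of variables only multiply the symplectic form by constants.

The original dot product, multiplied by $\varepsilon^4$, becomes

$$\sum_jn^{4j}c^6(\theta_j)\,\delta\varphi_j\,\delta\varphi'_j+O(\varepsilon).$$

Given $t$ and $s$, choose times $t_\varepsilon\to t$ with $t_\varepsilon/\varepsilon\equiv s\pmod{2\pi}$. The Cauchy–Binet formula turns the limit of Eq. (6) into

$$\sum_{|S|=m}\xi_S(t)\,\xi'_S(t)\prod_{j\in S}n^{4j}c^6(n^js)=0\quad\text{for all }t,s.\tag{8}$$

Here $\xi_S(t)$ is the minor of the coordinates $\delta\varphi_j$, $j\in S$, on the evolved basis of $L$. The minor $\xi'_S(t)$ is defined likewise for $L'$.

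The functions $\prod_{j\in S}c^6(\theta_j)$ are linearly independent on the $N$-torus. As $n\to\infty$, the curve $(ns,\dots,n^Ns)$ becomes equidistributed in this torus. The Gram matrix of the products in Eq. (8), with the factors $n^{4j}$ removed, therefore tends to a nonsingular matrix. So for large $n$, every term in Eq. (8) vanishes separately.

Take $S=\{1,\dots,m\}$. By analyticity one of the two minors, say $\xi_S(t)$, vanishes identically.

*Reduction to eigenvectors.* The isotropic planes with $\xi_S(t)\equiv0$ form a nonempty projective variety. It is invariant under the Zariski closure of $\{e^{t\mathcal L}\}$, which is a connected commutative algebraic group. By Borel's theorem, a connected solvable linear algebraic group has a fixed point on any nonempty projective variety on which it acts [13]. We may therefore assume that $L$ is $\mathcal L$-invariant.

The matrix $T=BK$ is similar to a real symmetric matrix. We show below that, for large $n$, it has the following property.

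> (∗) The spectrum is simple, and for any $m$ distinct eigenvectors $f_i$, the determinant of their first $m$ components is nonzero.

Given (∗), the eigenspaces of $\mathcal L^2$ are the symplectic planes spanned by $(f_i,0)$ and $(0,B^{-1}f_i)$. An invariant isotropic $L$ is a sum of invariant lines, at most one from each of these planes. On each such line, $\delta\varphi$ is a nonzero multiple of $f_i$, since $(0,\delta y)$ is never an eigenvector of $\mathcal L$. Hence $\xi_S(0)\ne0$, which is the desired contradiction.

*Proof of (∗).* From the Fourier series, the quadratic part of $\overline W$ is

$$-\frac14\sum_{i<j}A_{ij}\,n^{i+j}s_{j-i}\,(n^{j-i}\varphi_i-\varphi_j)^2,\qquad s_d=\sum_{l\ \rm odd}l^2c_lc_{ln^d}.$$

We have $s_1\ge C^{-1}e^{-\pi n/2}$, while $s_d\le Ce^{-\pi n^2/2}$ for $d\ge2$. Here and below $C$ is independent of $n$. Thus

$$T/s_1=T_n+O\big(n^Ce^{-\pi(n^2-n)/2}\big),\tag{9}$$

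where $T_n$ collects the terms with $j=i+1$. It is tridiagonal, its entries are Laurent polynomials in $n$, and its entries next to the diagonal are nonzero.

The three-term recurrence shows that an eigenvector of $T_n$ with eigenvalue $\mu$ has components $f(j)=f(1)\pi_{j-1}(\mu)$. Here $f(1)\neq0$, and $\pi_{j-1}$ is a polynomial of exact degree $j-1$. Since $T_n$ is diagonalizable, its spectrum is simple. The determinants in (∗) are nonzero multiples of Vandermonde determinants. So $T_n$ satisfies (∗).

It remains to control the error in Eq. (9). For a matrix $X$ with eigenvalues $\mu_i$, take $f_i$ to be the last column of the adjugate of $\mu_i-X$. Multiply the discriminant of the $\mu_i$ by the squares of all the determinants in (∗). The result is symmetric in the $\mu_i$, so it is a polynomial $\mathcal R(X)$ in the entries of $X$. If $\mathcal R(X)\ne0$, then $X$ satisfies (∗).

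For $X=T_n$, the first component of $f_i$ is, up to sign, the product of the superdiagonal entries. Hence $f_i\ne0$, and $\mathcal R(T_n)\ne0$. Being a nonzero Laurent polynomial, $\mathcal R(T_n)$ has size at least $n^{-C}$ for large $n$. The error in Eq. (9) is smaller than every power of $1/n$, so $\mathcal R(T/s_1)\ne0$ for large $n$. This proves (∗), and $Z$ is proper.

Finally, take a nonzero polynomial that vanishes on $Z$. It is not identically zero on some real line through the origin, and this line meets every $S_E$. The polynomial can therefore vanish identically on only finitely many $S_E$. On each of the others, its zero set has measure zero by analyticity. ∎

## V. Pairing times of local Lyapunov exponents

We first compute the response of the defects to a change of frame. For $1\le m<N$, let $v^z$ be the frame in which $v_m$ is replaced by $v_m+zv_{m+1}$. This changes $F_m$ and no other $F_j$. For $m\in\{k-1,k\}$, it follows that

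$$d_k(t;v^z)-d_k(t;v)=\pm[\Lambda_m(t;v^z)-\Lambda_m(t;v)].\tag{10}$$

At $z=0$ we have $\partial_z\ln\Gamma_m=2R_{m,m+1}/R_{mm}$. Equation (3) then gives

$$\partial_z\Lambda_m\big|_{z=0}=\frac d{dt}\frac{R_{m,m+1}}{R_{mm}}=\sigma_m\frac{R_{m+1,m+1}}{R_{mm}},\qquad\sigma_m=e_m\cdot(M+M^T)e_{m+1}.\tag{11}$$

The Lemma will be used through the following observation.

> (∗∗) If $v_1,\dots,v_{m+1}$ span an isotropic subspace and $\sigma_m(t)=0$ for all $t\ge0$, then $x\in Z$.

To see this, orthonormalize the frame at $t=0$, which leaves the $e_k(t)$ unchanged. By Eq. (11), $R_{m,m+1}$ stays zero. The evolved vectors $v_1\wedge\dots\wedge v_m$ and $v_1\wedge\dots\wedge v_{m-1}\wedge v_{m+1}$ have inner product $\Gamma_mR_{m,m+1}/R_{mm}=0$. This is Eq. (6).

**Theorem 2.** *Let $E>0$ lie outside a finite set that depends only on $A$. For $\mu_E$-almost every $x$ and almost every frame, Eq. (1) holds for all $k=1,\dots,N$, with $1/0=\infty$.*

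*Proof.* Take $E$ with $\mu_E(Z)=0$, and put $X_m=\chi_1+\dots+\chi_m$. By Oseledets' theorem [14], the following holds for almost every $x$. The singular values of $\Phi_t$ are $e^{\chi_it+o(t)}$. Every $m$-vector outside a proper linear subspace grows as $e^{X_mt+o(t)}$, and those inside it grow at a strictly smaller exponential rate.

Call a plane *fast* if its $m$-vector lies outside this subspace. Call a frame fast if all its $F_m$ are fast. Almost every frame is fast, because decomposable $m$-vectors span the exterior power. Its planes $G_m$ are then fast too, since they expand like $F_{2N-m}$ and $X_{2N-m}=X_m$.

*Upper bound.* This is the standard convergence argument [7,8]. If $g_m>0$, the two largest singular values of $\wedge^m\Phi_t$ are $e^{X_mt+o(t)}$ and $e^{(X_m-g_m)t+o(t)}$. Every fast $m$-plane is therefore carried to within $e^{-g_mt+o(t)}$ of the leading singular plane.

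Since $M$ is bounded on $S_E$, Eq. (4) gives $|d_k(t)|\le e^{-\gamma_kt+o(t)}$ when $\gamma_k>0$. Hence $\limsup\tau_k(\delta)/\ln(1/\delta)\le1/\gamma_k$.

*A reference frame.* There is a fast symplectic frame. Indeed, the singular value decomposition of a symplectic matrix can be taken with orthogonal symplectic factors. So for $m\le N$, the norm of $\wedge^m\Phi_t$ is attained on an isotropic plane.

If no isotropic $m$-plane were fast, the norm of $\wedge^m\Phi_t$ on their linear span would grow at a rate below $X_m$, a contradiction. The symplectic frames with $F_m$ not fast thus form a proper analytic subset of the connected manifold $U(N)$. Choose $v$ outside these subsets for all $m\le N$. The remaining $F_j$ are symplectic complements of these planes, so they are fast as well.

*A sequence of times.* Choose $m\in\{k-1,k\}$ with $g_m=\gamma_k$. Exhaust $S_E\setminus Z$ by countably many compact sets. By Birkhoff's theorem, almost every trajectory visits one such set $V$ with positive frequency at integer times. The visiting times $n_j$ then satisfy $n_{j+1}/n_j\to1$.

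Consider initial data consisting of a point of $V$ and $N$ orthonormal vectors spanning an isotropic subspace. These data form a compact set. By (∗∗), $\sigma_m$ does not vanish identically for any of them. By compactness, there are $t_*,\sigma_*>0$ such that $\max_{[0,t_*]}|\sigma_m|\ge\sigma_*$ for all of them.

Applying this at each visit, we obtain for the reference frame times $t_j\in[n_j,n_j+t_*]$ with $|\sigma_m(t_j)|\ge\sigma_*$.

*Lower bound.* For a variable frame $w$, set

$$Q_t(w)=\Gamma_{k-1}\Gamma_k\Gamma_{2N-k}\Gamma_{2N+1-k},\qquad P_t(w)=d_k(t;w)\,Q_t(w).$$

The function $P_t$ is a polynomial of degree at most $8N$ in the entries of $w$. For all fast frames, $Q_t=e^{\alpha t+o(t)}$ with the same $\alpha$.

For the reference frame, $d_k\equiv0$ and $R_{m+1,m+1}/R_{mm}=e^{-\gamma_kt+o(t)}$. Equations (10) and (11) therefore give

$$\big|\partial_zP_{t_j}(v^z)\big|_{z=0}\ge e^{(\alpha-\gamma_k)t_j-o(t_j)}.$$

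Fix a cube $\mathcal C$ in the space of $2N\times2N$ matrices. The derivative above is a fixed linear functional on a finite-dimensional space of polynomials. So $\sup_{\mathcal C}|P_{t_j}|$ obeys a lower bound of the same form.

The Remez inequality of Brudnyi and Ganzburg [15] states that, for nonzero polynomials of degree at most $\ell$,

$$\operatorname{vol}\{w\in\mathcal C:|P(w)|\le a\sup\nolimits_{\mathcal C}|P|\}\le C\,a^{1/\ell}\operatorname{vol}\mathcal C,$$

with $C$ depending only on the dimension. Take $a=e^{-\eta t_j}$ with $\eta>0$. These volumes are summable in $j$.

Apply the Borel–Cantelli lemma to countably many cubes and values of $\eta$, and divide by $Q_{t_j}$. For almost every $w$ and every $\eta>0$,

$$|d_k(t_j;w)|>e^{-(\gamma_k+2\eta)t_j}\quad\text{for all large }j.$$

Since $t_{j+1}/t_j\to1$, this implies $\liminf\tau_k(\delta)/\ln(1/\delta)\ge1/(\gamma_k+2\eta)$. Letting $\eta\to0$ completes the proof, including the case $\gamma_k=0$. ∎

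The time $\tau=\max_k\tau_k$ for complete pairing is thus governed by the smallest gap $g=\min_{1\le m<N}g_m$. Pairing is exponentially fast precisely when $\chi_1>\dots>\chi_{N-1}>0$.

The $N-1$ gaps add up to $\chi_1$. For the chain, Theorems 1 and 2 therefore give

$$\lim_{\delta\to0}\frac{\tau(\delta)}{\ln(1/\delta)}=\frac1g\ge\frac{N-1}{\chi_1}\ge\frac{N-1}{170}.\tag{12}$$

This is the relation between pairing time, Lyapunov exponents and chain length asked for in [1]. The pairs are ordered in time by their adjacent gaps. The order observed in [2], with the largest exponents pairing first, results when the gaps decrease along the spectrum.

When a gap vanishes, Theorem 2 still allows slow pairing. At high energies even this typically fails.

**Theorem 3.** *Fix $A$. Consider the set of $x\in S_E$ such that, for almost every frame, none of $d_1(t),\dots,d_N(t)$ tends to zero. The $\mu_E$-measure of this set tends to one as $E\to\infty$.*

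*Proof.* Use Eq. (7) with $\varepsilon=E^{-1/4}$, so that the bracket equals one. The region where some $I_j<\eta$ has measure tending to zero with $\eta$, uniformly for small $\varepsilon$. Elsewhere the Hamiltonian is analytic. Its unperturbed part has positive definite Hessian, so it is isoenergetically nondegenerate.

By the isoenergetic KAM theorem [16], all but a fraction $o(1)$ of this part of the energy surface is filled by invariant Lagrangian tori $I=u(\theta)$. On each torus, an analytic change of angles $\theta=\Theta(\psi)$ turns the motion into a nonresonant linear flow of $\psi$. For large $E$ we also have $\mu_E(Z)=0$. It suffices to treat $x\notin Z$ on such a torus.

As in [17], write tangent vectors as

$$\delta\theta=\Theta'a,\qquad\delta I=u'\delta\theta+(\Theta')^{-T}\beta.$$

Vectors with $\beta=0$ are tangent to the torus and have constant $a$. Conservation of the symplectic form with these vectors gives $\dot\beta=0$. The equation for $\delta\theta$ then gives

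$$\dot a=(\Theta')^{-1}H_{II}(\Theta')^{-T}\beta,$$

where $H_{II}$ is the Hessian in the actions, up to a positive factor from the scaling. This matrix is positive definite, and so is its average $\bar B$ over the torus. Hence $a(t)=t\bar B\beta+o(t)$.

To a vector $v_i$, associate the vector $\bar v_i$ tangent to the torus with $a=\bar B\beta(v_i)$. Then $t^{-1}\Phi_tv_i-\Phi_t\bar v_i\to0$. For almost every frame, $\bar v_1,\dots,\bar v_N$ are independent, so they span the isotropic tangent space of the torus. For $m\le N$ it follows that

$$\Lambda_m(t;v)-\Lambda_m(t;\bar v)\to0.$$

The function $\Lambda_m(t;\bar v)$ is quasiperiodic in $t$.

Suppose that $d_k\to0$ on a set of frames of positive measure. Choose $m\in\{k-1,k\}$ with $1\le m<N$. By Fubini's theorem, there is a frame $v$ as above such that $d_k(t;v^z)\to0$ for a set of $z$ of positive measure.

For $z,z'$ in this set, Eq. (10) shows that $\Lambda_m(t;\bar v^z)-\Lambda_m(t;\bar v^{z'})$ tends to zero. It is quasiperiodic, so it vanishes identically. Since $\Lambda_m(t;\bar v^z)$ is rational in $z$, it is independent of $z$. Equation (11) gives $\sigma_m\equiv0$ for $\bar v$. Then (∗∗) gives $x\in Z$, a contradiction. ∎

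On these tori, every $\tau_k(\delta)$ is infinite for small $\delta$. Pairing therefore fails on a set of positive measure, even for two sites.

The tori have $g=0$, and Theorem 1 gives $g\le170/(N-1)$ for every chain. For a given type of boundary condition, the pairing rate $g$ thus tends to zero in probability as $E\to\infty$, uniformly in $N$. This is compatible with the simulations of [2], which covered $0.1\le E/N\le10$. The trend found there belongs to an intermediate range of energies.

In this work, the asymptotic pairing time was determined in terms of the Lyapunov spectrum, together with its behavior for long chains and high energies. The results concern exact arithmetic and generic frames, and a specially chosen coordinate frame can behave differently, as seen in Sec. II. We have not decided whether the exceptional energies in Theorem 2 actually occur. Nor have we proved that the gaps are positive on a set of positive measure, although simulations suggest this at intermediate energies. By Theorem 2, that question is now equivalent to the occurrence of exponential pairing with positive probability.
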